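# A Two-Point Proof of the Minimax Lower Bound for Change-Points in Evolutionary Spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper revisits the minimax detection boundary of Casini and Perron (2021) for breaks, and for local losses of smoothness, in a time-varying spectrum. We prove their lower bound in full by comparing Gaussian white noise with a single time-varying moving average. The argument needs one Gaussian integral and no asymptotic equivalence of experiments. It allows any constant and any power of the logarithm in the bound. It therefore also shows that their matching upper bound cannot hold as stated. We recover their rate, from both sides, for changes that do not concentrate in frequency or in time.

## 1 Introduction

Much of change-point theory takes the data to be stationary between breaks. When the parameters may also drift, a small break can be confused with smooth variation, and one asks how large it must be to be detected. Müller (1992), Spokoiny (1998) and Wu and Zhao (2007) studied jumps in smooth regression functions. Bibinger, Jirak and Vetter (2017) treated volatility within the minimax framework of Ingster (1993). Casini and Perron (2021), henceforth CP, carried their formulation over to the spectrum of a locally stationary series in the sense of Dahlhaus (1997).

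The main claim of CP is that the detection boundary has order $(\log T/T)^{(\theta-\theta')/(2\theta+1)}$. Here $\theta$ and $\theta'$ are the regularity exponents under the null and the alternative, and $\theta'=0$ denotes a break. The lower bound is their Theorem 4.1. Its proof passes through five statistical experiments. It uses the limit law of the local periodogram, a coupling theorem, an entropic central limit theorem and a mixture over break dates. For $\theta\le 1/2$ and for continuous changes it refers to Bibinger et al. (2017).

We give a direct proof. A lower bound needs only two processes that are hard to tell apart, and we may choose them. To white noise we add, for a short time, a small moving average of length $p$ tuned to the frequency of the change. Increasing $p$ preserves the order of the change at that frequency, while it divides the information in the sample by $p$. Taking $p$ to be a power of $\log T$ absorbs every constant and logarithm. One alternative then suffices, and all exponents are handled by the same calculation (Theorem 1).

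We do not prove the upper bound, CP's Theorem 4.2, as stated, because Theorem 1 contradicts its conclusion. We prove a corrected version (Theorem 2). We also show that CP's extreme value limit under the null, which plays no part in our proofs, fails under its stated conditions (Proposition 1).

The tools are classical. The two-point method is due to Le Cam [see Tsybakov (2009), Ch. 2]. The local time profiles are modeled on those of Bibinger et al. (2017) and CP. Narrow-band perturbations are a familiar device in lower bounds for spectral estimation, a subject that goes back to Samarov (1977). Neumann and von Sachs (1997) showed how smoothness in time and in frequency jointly determine estimation rates. Theorem 2 uses the second-moment method of Ingster and Suslina (2003), which Moen (2024) applied to variance changes. It also uses the median of means of Nemirovsky and Yudin (1983) and the projections of Wu (2005). Ng et al. (2026) studied the related problem of estimating jumps and kinks.

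Section 2 sets out the model and the testing problems. Section 3 states the results and Section 4 concludes. The Appendix contains all proofs.

## 2 Statistical Environment and the Testing Problems

Section 2.1 describes the processes and Section 2.2 the hypotheses. Both follow CP.

### 2.1 Segmented Locally Stationary Processes

We observe $X_1,\dots,X_T$, where

$$X_t=\int_{-\pi}^{\pi}e^{i\omega t}A^0_{t,T}(\omega)\,d\xi(\omega),\qquad \sup_{t,\omega}|A^0_{t,T}(\omega)-A(t/T,\omega)|\le K/T. \tag{2.1}$$

The process $\xi$ has mean zero, orthonormal increments and bounded cumulant spectra. The function $A$ is $2\pi$-periodic in $\omega$, with $A(u,-\omega)=\overline{A(u,\omega)}$. It is continuous in $u$ on finitely many segments $(\lambda_{j-1},\lambda_j]$, with $T\lambda_j$ an integer. The spectrum is $f=|A|^2$, and $f_-(\omega)=\inf_u f(u,\omega)$.

Suppose that $X_t$ is a function of i.i.d. variables $(\dots,e_{t-1},e_t)$. Let $X_t^{(j)}$ result from replacing $e_{t-j}$ by an independent copy, and put $\phi_{j,q}=\sup_t\|X_t-X_t^{(j)}\|_q$.

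**Assumption 1.** For given $q\ge2$ and $l\ge0$, both $\sup_t\|X_t\|_q$ and $\sum_{n\ge1}n^{l+q-1}(\sum_{j\ge n}\phi_{j,q}^2)^{1/2}$ are finite.

**Assumption 2.** (i) Away from the change-points, $A$ has two bounded continuous derivatives in $u$. At a break it has two left derivatives. (ii) $A$ has two bounded derivatives in $\omega$, and the fourth cumulant spectrum of $\xi$ is continuous.

These are CP's Assumptions 3.2, 4.1 and 4.2. The remaining assumption of their Theorem 4.1 concerns only tuning parameters.

### 2.2 The Testing Problems

Let $\boldsymbol F(\theta,D)$ consist of the spectra with $|f(u,\omega)-f(u',\omega)|\le D|u-u'|^\theta$ for all $u,u',\omega$. The null hypothesis is $\mathcal H_0: f\in\boldsymbol F(\theta,D)$.

**Case (i): breaks.** Under $\mathcal H_1^{\mathrm B}$, the function $f$ with its jumps removed lies in $\boldsymbol F(\theta,D)$, and

$$|f(\lambda,\omega_0)-f(\lambda+,\omega_0)|\ge b_T \tag{2.2}$$

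for some $\lambda\in(0,1)$ and some $\omega_0$. Several breaks are allowed. In this case we set $\theta'=0$.

**Case (ii): loss of smoothness.** Let $0<\theta'<\theta$, and let $m_T$ be a window length. Under $\mathcal H_1^{\mathrm S}$ we have $f\in\boldsymbol F(\theta',D)$ and, for some $\lambda\in(0,1)$, some $\omega_0$ and one choice of sign,

$$\pm\{f(\lambda,\omega_0)-f(\lambda+x,\omega_0)\}\ge b_T|x|^{\theta'}\quad\text{for }|x|\le 2m_T/T,\ \lambda+x\in[0,1]. \tag{2.3}$$

This class is empty if $\theta'>1$, so we take $\theta'\le1$. If $\theta'<1$, then (2.3) excludes a bounded time derivative near $\lambda$. Assumption 2(i) is then necessarily understood on closed intervals that avoid $\lambda$.

For a test $\psi$, let $\gamma_\psi(\theta,b_T)$ be the sum of its maximal type I and type II errors at sample size $T$. We write

$$\rho_T=(\log T/T)^{\frac{\theta-\theta'}{2\theta+1}},\qquad m_T^*=T(\log T/T)^{\frac1{2\theta+1}}.$$

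CP's proof fixes $m_T$ to be of the order of $m_T^*$.

## 3 Minimax Lower Bound and Optimal Rate of Convergence

### 3.1 The Lower Bound

**Theorem 1.** *Fix $\theta,D,v,r>0$ and $\omega_0\in[-\pi,\pi]$. Consider $\mathcal H_1^{\mathrm B}$, or $\mathcal H_1^{\mathrm S}$ with any $m_T$. Suppose that*

$$0<b_T\le T^{-\frac{\theta-\theta'}{2\theta+1}}(\log T)^r. \tag{3.1}$$

*(i) We have $\lim_{T\to\infty}\inf_\psi\gamma_\psi(\theta,b_T)=1$. This holds even if the errors are maximized only over Gaussian processes that satisfy Assumptions 1–2, have $f_-(\omega_0)=v$, and under the alternative change at frequency $\omega_0$.*

*(ii) In case (ii) with $\theta>1$, assume also that $m_T=O(m_T^*)$. Then the processes in (i) can be chosen so that $|A|\le3\sqrt v$, the series in Assumption 1 tends to zero for every $q$ and $l$, and every derivative of $A$ in $\omega$ tends to zero uniformly.*

CP's Theorem 4.1 is the same conclusion under the condition

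$$b_T\le (T/\log M_T)^{-\frac{\theta-\theta'}{2\theta+1}}D^{-\frac{2\theta'+1}{2\theta+1}}f_-(\omega_0),\qquad M_T=\lfloor T/m_T\rfloor-1.$$

For large $T$ this implies (3.1) with $r=1$, so part (i) contains their theorem. Part (ii) shows that the result survives when the bounds on dependence and on smoothness in frequency must be common to all processes and all $T$. The time derivatives in Assumption 2(i) are bounded for each $T$, and in case (i) they can be made to vanish.

### 3.2 Consistency and the Optimal Rate

CP's Theorem 4.2 concludes that a fixed multiple of $\rho_T$ is detectable. Theorem 1 rules this out for every multiple. Their theorem also has a hypothesis that is never met for fixed $D$. In their notation, it requires $(m_T^*/T)^\theta(m_T^*/\log M_T^*)^{1/2}\to0$, whereas their definition of $m_T^*$ makes this quantity equal to $1/D$.

The rate $\rho_T$ becomes correct once the alternatives are restricted. Let $\theta\le1$, let $m_T\asymp m_T^*$ be an integer, and put $h=2m_T/T$. Define the frequency profile of the change by

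$$G(\omega)=f(\lambda,\omega)-f(\lambda+,\omega)\ \text{ in case (i)},\qquad G(\omega)=f(\lambda,\omega)-f(\lambda+h,\omega)\ \text{ in case (ii)}.$$

Put $\delta=\sup_\omega|G(\omega)|$. Let $\nu=\theta$ in case (i) and $\nu=\theta'$ in case (ii).

**Assumption 3.** Fix $K\ge5$ and $l\ge0$ with $4(l+3)\theta>1$. The representation (2.1) holds with $|A|\le K$, and both quantities in Assumption 1 are at most $K$ for $q=4$. Under $\mathcal H_0$, $|A(u,\omega)-A(u',\omega)|\le K|u-u'|^\theta$. Under the alternative, $\lambda\in[h,1-h]$ and:

(a) $|G(\omega)-G(\omega')|\le K\delta|\omega-\omega'|$;

(b) $|A(u,\omega)-A(u',\omega)|\le K\delta(|u-u'|/h)^\nu$ whenever $u,u'$ both lie in $[\lambda-h,\lambda]$ or both lie in $(\lambda,\lambda+h]$.

Condition (a) keeps the change from concentrating in frequency, and (b) keeps it from being a brief spike in time. The choice $l=0$ is allowed whenever $\theta>1/12$.

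**Theorem 2.** *Let $0\le\theta'<\theta\le1$ and $m_T\asymp m_T^*$, and maximize the errors over processes satisfying Assumption 3. There are constants $0<c<C<\infty$ such that $\inf_\psi\gamma_\psi(\theta,b_T)\to1$ if $b_T\le c\rho_T$, and $\inf_\psi\gamma_\psi(\theta,b_T)\to0$ if $b_T\ge C\rho_T$.*

The test, given in the Appendix, compares local medians of sample autocovariances at finitely many lags. It does not use $\omega_0$.

### 3.3 The Limiting Distribution Under the Null Hypothesis

CP's Theorem 3.1 gives an extreme value limit for their statistic $\mathrm S_{\max,T}(\omega)$. It would imply that $M_{S,T}^{1/2}\mathrm S_{\max,T}(\omega)=O_{\mathbb P}(\sqrt{\log T})$ under $\mathcal H_0$, in the notation of their Section 3.

**Proposition 1.** *For Gaussian white noise there are tuning parameters, satisfying the conditions of CP's Theorem 3.1, for which $M_{S,T}^{1/2}\mathrm S_{\max,T}(\pi/2)$ exceeds a positive power of $T$ with probability bounded away from zero.*

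## 4 Conclusions

The minimax lower bound for change-points in an evolutionary spectrum follows from a comparison of two Gaussian processes. The same comparison shows that the bound is not sharp when a change may concentrate near one frequency. For changes that are spread out in frequency and in time, $\rho_T$ is the optimal rate.

## A Mathematical Appendix

Throughout, $T$ is sufficiently large and $\|\cdot\|_F$ is the Frobenius norm.

### A.1 Preliminary Lemma

**Lemma A.1.** *Let $\mathscr L=d\mathbb P_1/d\mathbb P_0$. Every test satisfies*

$$\mathbb P_0(\psi=1)+\mathbb P_1(\psi=0)\ge1-(\mathbb E_0\mathscr L^2-1)^{1/2}.$$

*If $\mathbb P_0=\mathscr N(0,I)$ and $\mathbb P_1=\mathscr N(0,I+R)$, where the eigenvalues $\mu_j$ of $R$ lie in $[-1/2,1/2]$, then $\mathbb E_0\mathscr L^2\le\exp(\|R\|_F^2)$.*

*Proof.* The sum of the errors equals $1-\mathbb E_0[(\mathscr L-1)\psi]$, so the first claim follows from the Cauchy–Schwarz inequality. For the second, diagonalize $R$ and integrate each coordinate. This gives $\mathbb E_0\mathscr L^2=\prod_j(1-\mu_j^2)^{-1/2}\le\exp(\sum_j\mu_j^2)$. $\square$

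### A.2 Proof of Theorem 1

The constant test has total error one, so only the lower bound needs proof. Steps 1–3 cover case (i), and case (ii) with $m_T=O(m_T^*)$, which is the setting of CP's proof. Step 4 covers all other windows.

**Step 1: the two processes.** Let $\lambda=\lfloor T/2\rfloor/T$ and $\epsilon=\min\{1/2,D/(21v)\}$. Choose a multiple $h$ of $1/T$, an amplitude $\alpha$ and a filter length $p$ by

$$h\sim T^{-\frac1{2\theta+1}}(\log T)^{\frac{r+1}{\theta-\theta'}},\qquad \alpha=\epsilon h^\theta,\qquad p=\lceil Th^{2\theta+1}\log T\rceil.$$

Then $b_T=o(h^{\theta-\theta'})$ and $m_T^*/T=o(h)$, and $p$ grows like a power of $\log T$. Put $a(u)=\alpha\, g((u-\lambda)/h)$, where

$$g(x)=\begin{cases}(1-x)^3\,\mathbf 1\{0<x\le1\}&\text{in case (i) with }\theta\le1,\\ \mathbf 1\{0<x\le1\}&\text{in case (i) with }\theta>1,\\ (1-|x|^{\theta'})_+^3&\text{in case (ii).}\end{cases}$$

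Define

$$w_k=\frac{\cos(k\omega_0)}{p}\quad(0\le k<p),\qquad W(\omega)=\sum_k w_ke^{-ik\omega}.$$

We have $|W|\le1$ and $\sum_kw_k^2\le1/p$. Also $\operatorname{Re}W(\omega_0)=p^{-1}\sum_k\cos^2(k\omega_0)\ge1/4$, because this average tends to $1/2$ or $1$.

With $e_t$ i.i.d. standard normal, the null and alternative processes are

$$X_t=\sqrt{2\pi v}\;e_t\qquad\text{and}\qquad X_t=\sqrt{2\pi v}\,\Big(e_t+a(t/T)\sum_kw_ke_{t-k}\Big). \tag{A.1}$$

Write $e_t=(2\pi)^{-1/2}\int e^{i\omega t}d\xi(\omega)$. Then (2.1) holds with no approximation error. The null has $A=\sqrt v$, and the alternative has $A(u,\omega)=\sqrt v\,\{1+a(u)W(\omega)\}$.

Assumption 2(i) holds because $g$ is twice continuously differentiable except at the change-points. Next, $\phi_{j,q}=O(\alpha/p)$ for $1\le j<p$, and $\phi_{j,q}=0$ for $j\ge p$. Hence the series in Assumption 1 is $O(\alpha p^{l+q})$. The $k$th derivative of $A$ in $\omega$ is $O(\alpha p^k)$. Both tend to zero, since $\alpha$ decays like a power of $T$. The higher cumulants of $\xi$ vanish. This verifies Assumptions 1–2 and the bounds in part (ii).

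**Step 2: the second process is an alternative.** Its spectrum is

$$f(u,\omega)=v\{1+2a(u)\operatorname{Re}W(\omega)+a(u)^2|W(\omega)|^2\}.$$

Since $0\le a\le1/2$, we have $f_-(\omega_0)=v$ and

$$|f(u,\omega)-f(u',\omega)|\le3v\,|a(u)-a(u')|, \tag{A.2}$$

$$f(u,\omega_0)-f(u',\omega_0)\ge\tfrac v2\{a(u)-a(u')\}\quad\text{if }a(u)\ge a(u'). \tag{A.3}$$

In case (i), (A.3) shows that the jump at $(\lambda,\omega_0)$ is at least $v\alpha/2\ge b_T$. If $\theta\le1$, then $|g(x)-g(y)|\le3|x-y|^\theta$ for $x,y>0$. By (A.2), the spectrum with its jump removed has $\theta$-Hölder constant at most $9v\epsilon\le D$. For the indicator profile, the spectrum with its two jumps removed is constant in $u$. That profile is therefore admissible for every $\theta$, and its time derivatives vanish.

In case (ii), $|g(x)-g(y)|\le3|x-y|^{\theta'}$ for all $x,y$. So $f$ has $\theta'$-Hölder constant at most $9v\alpha h^{-\theta'}\le9v\epsilon\le D$. Moreover $g(0)-g(x)\ge|x|^{\theta'}$ for $|x|\le1$, so (A.3) gives

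$$f(\lambda,\omega_0)-f(\lambda+x,\omega_0)\ge\tfrac12v\alpha h^{-\theta'}|x|^{\theta'}\ge b_T|x|^{\theta'}\qquad(|x|\le h). \tag{A.4}$$

This implies (2.3) when $m_T=O(m_T^*)$.

**Step 3: the two processes cannot be distinguished.** Divide the data by $\sqrt{2\pi v}$ and let $\mathbf e=(e_{2-p},\dots,e_T)'$. The samples in (A.1) become $S\mathbf e$ and $(S+B)\mathbf e$. Here $S$ selects the last $T$ coordinates, and row $t$ of $B$ has the entries $a(t/T)w_k$. At most $3Th$ rows of $B$ are nonzero, so

$$\|B\|_F^2\le\frac{3Th\,\alpha^2}{p}\le\frac{3\epsilon^2}{\log T}\to0.$$

The two covariance matrices are $I$ and $I+R$, with $R=SB'+BS'+BB'$. Hence

$$\|R\|_F\le2\|B\|_F+\|B\|_F^2\to0.$$

Lemma A.1 gives $\inf_\psi\gamma_\psi(\theta,b_T)\ge1-(e^{\|R\|_F^2}-1)^{1/2}\to1$.

**Step 4: arbitrary windows in case (ii).** It suffices to extend (A.4) to all $x$ with $\lambda+x\in[0,1]$.

Suppose first that $\theta\le1$. Put

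$$\varrho(u)=\{h^2+(u-\lambda)^2\}^{\theta/2},\qquad \sigma(u)=1+\epsilon\{\varrho(1)-\varrho(u)\},$$

and multiply both processes by $\sigma(t/T)^{1/2}$. This is a known invertible transformation, so Step 3 is unaffected. The function $\sigma$ is smooth, lies in $[1,2]$, equals one at $u=1$, and has $\theta$-Hölder constant at most $\epsilon$. Thus the properties in Step 1 and the equality $f_-(\omega_0)=v$ persist, and the null spectrum $v\sigma$ lies in $\boldsymbol F(\theta,D)$.

Since $f\le3v$, the new alternative $\sigma f$ has $\theta'$-Hölder constant at most $(2\cdot9+3)v\epsilon\le D$. Both $\sigma$ and $f(\cdot,\omega_0)/v$ are at least one and are maximal at $\lambda$. Therefore, at frequency $\omega_0$,

$$(\sigma f)(\lambda)-(\sigma f)(\lambda+x)\ge\{f(\lambda)-f(\lambda+x)\}+v\epsilon\{\varrho(\lambda+x)-\varrho(\lambda)\},$$

and both terms are nonnegative. For $|x|\le h$, apply (A.4) to the first. For $|x|>h$ we have $\varrho(\lambda)\le2^{-\theta/2}\varrho(\lambda+x)$, so the second is at least

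$$v\epsilon(1-2^{-\theta/2})|x|^\theta\ge v\epsilon(1-2^{-\theta/2})h^{\theta-\theta'}|x|^{\theta'}\ge b_T|x|^{\theta'}.$$

If $\theta>1$, only part (i) remains. Use (A.1) with $h=1-\lambda$, $\alpha=2b_T/v$ and $p=T$. Assumptions 1–2 hold for each $T$, the Hölder constant $9v\alpha h^{-\theta'}$ tends to zero, and (A.4) covers every admissible $x$. Finally $\|B\|_F^2\le\alpha^2\to0$, so Step 3 applies. $\square$

### A.3 Proof of Theorem 2

Here $h=2m_T/T$, so that $Th^{2\theta+1}\asymp\log T$ and $h^{\theta-\theta'}\asymp\rho_T$.

**Step 1: the lower bound.** Use (A.1) with $v=p=1$, the present $h$, and $\alpha=\epsilon h^\theta$ for a small $\epsilon\le D/9$. Place the change at $\lambda_j=3jh$, for $1\le j\le N=\lfloor1/(3h)\rfloor-1$.

By Step 2 of Section A.2, each of these processes is an alternative with $b_T=\epsilon h^{\theta-\theta'}/2$. Each satisfies Assumption 3, because the observations are independent, $\|X_t\|_4\le5$, $G$ is constant and $\delta\ge2\alpha$.

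The matrix $R$ is diagonal, with at most $3Th$ nonzero entries, each at most $3\alpha$. So $\|R\|_F^2\le C_0\epsilon^2\log T$, where $C_0$ does not depend on $\epsilon$. The $N$ likelihood ratios involve disjoint sets of observations, so they are independent under the null. By Lemma A.1, their average $\mathscr L$ satisfies

$$\mathbb E_0\mathscr L^2-1\le T^{C_0\epsilon^2}/N,$$

which tends to zero for small $\epsilon$. The maximal type II error is at least the average one, so the first part of Lemma A.1 gives the lower bound.

**Step 2: the test.** Let $F_p$ be the Fejér kernel of degree $p$ with unit mass. Fix $p$ such that $K\int_{-\pi}^\pi|x|F_p(x)\,dx\le1/2$. By (a), $\sup|F_p*G-G|\le\delta/2$, and hence $\sup|F_p*G|\ge\delta/2$. Since $G$ is even, it follows that

$$\max_{0\le k\le p}\Big|\int_{-\pi}^\pi e^{ik\omega}G(\omega)\,d\omega\Big|\ge\frac{\pi\delta}{2p+1}. \tag{A.5}$$

Fix $\eta\in(0,1)$ with $12K^2\eta^\nu\le1/(4p+2)$. Let $J$ be the least odd integer with $J\ge\log T$, and let $n=\lfloor\eta Th/(3J)\rfloor\asymp h^{-2\theta}$. With blocks $\mathbf B_s=\{sn+1,\dots,(s+1)n\}$, define for $0\le k\le p$

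$$\widehat c_s(k)=\frac1n\sum_{t\in\mathbf B_s}X_tX_{t-k},\qquad \widetilde c_s(k)=\operatorname{median}\{\widehat c_{s+2j}(k):0\le j<J\}.$$

Call $\mathbf B_{s-1}\cup\dots\cup\mathbf B_{s+2J-2}$, divided by $T$, the *span* of $\widetilde c_s$. We use only spans inside the sample. Every subinterval of $[0,1]$ of length $\eta h$ contains one.

The test rejects if $|\widetilde c_s(k)-\widetilde c_{s'}(k)|>\Lambda h^\theta$ for some $k\le p$ and two spans in a common interval of length $2h$. The constant $\Lambda$ is chosen in Step 4.

**Step 3: the stochastic error.** Fix $k\le p$ and let $Y_t=X_tX_{t-k}$. Then $Y_t-\mathbb EY_t=\sum_{j\ge0}U_{t,j}$, where

$$U_{t,j}=\mathbb E(Y_t\mid e_{t-j},\dots,e_t)-\mathbb E(Y_t\mid e_{t-j+1},\dots,e_t).$$

For fixed $j$, these variables are orthogonal in $t$. By Jensen's and Hölder's inequalities,

$$\|U_{t,j}\|_2\le\|Y_t-Y_t^{(j)}\|_2\le K(\phi_{j,4}+\phi_{j-k,4}),$$

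where $\phi_{j,4}=0$ for $j<0$. Assumption 3 gives $\phi_{0,4}\le2K$ and $\sum_{j\ge d}\phi_{j,4}\le Kd^{-l-3}$ for $d\ge1$. Separating the terms with $j\le n$ from the rest, we obtain

$$\widehat c_s(k)-\mathbb E\widehat c_s(k)=Z_s+Z_s',\qquad\|Z_s\|_2\le6K^2n^{-1/2},\qquad\|Z'_s\|_2=O(n^{-l-7/2}).$$

By Chebyshev's inequality, the probability that some $|Z_s'|$ exceeds $n^{-1/2}$ is $O(Tn^{-2l-7})$. This tends to zero because $4(l+3)\theta>1$.

The variable $Z_s$ depends only on innovations dated in $\mathbf B_{s-1}\cup\mathbf B_s$. Thus $Z_s,Z_{s+2},\dots$ are independent. Each exceeds $120K^2n^{-1/2}$ in absolute value with probability at most $1/400$. The probability that at least half of $J$ such variables do so is at most $2^J400^{-J/2}\le T^{-2}$.

Take a union bound over $s$ and $k$. With probability tending to one, uniformly under Assumption 3, more than half of the terms in every median are within $O(h^\theta)$ of their means. We work on this event.

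**Step 4: the two errors.** By (2.1), $\mathbb EX_tX_{t-k}=\int e^{ik\omega}A^0_{t,T}\overline{A^0_{t-k,T}}\,d\omega$. Suppose that $|A(u,\omega)-A_*(\omega)|\le\zeta$ on the span of $\widetilde c_s$, where $|A_*|\le K$. Then each mean entering $\widetilde c_s(k)$ is within $6\pi K(\zeta+K/T)$ of $\int e^{ik\omega}|A_*|^2d\omega$. Consequently

$$\Big|\widetilde c_s(k)-\int_{-\pi}^{\pi}e^{ik\omega}|A_*(\omega)|^2d\omega\Big|\le6\pi K\zeta+O(h^\theta). \tag{A.6}$$

Under $\mathcal H_0$, two spans in an interval of length $2h$ admit the same $A_*$, with $\zeta=K(2h)^\theta$. So the test accepts if $\Lambda$ is a large enough constant.

Under the alternative, take one span in $[\lambda-\eta h,\lambda]$, with $A_*=A(\lambda,\cdot)$. In case (i), take the other in $(\lambda,\lambda+\eta h]$, with $A_*=A(\lambda+,\cdot)$. In case (ii), take it in $(\lambda+h-\eta h,\lambda+h]$, with $A_*=A(\lambda+h,\cdot)$. By (b), we may use $\zeta=K\delta\eta^\nu$ for both spans. By (A.5), (A.6) and the choice of $\eta$, the two medians differ at some lag by at least

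$$\frac{\pi\delta}{4p+2}-O(h^\theta).$$

Since $\delta\ge b_Th^{\theta'}$ by (2.2) or (2.3), this exceeds $\Lambda h^\theta$ when $b_T\ge C\rho_T$ with $C$ large. $\square$

### A.4 Proof of Proposition 1

We use the notation of CP's Section 3. Let $m=m_T\sim T^{2/3}$ be a multiple of four, and set $n_T=m/2$, $b_{W,T}=m^{-1/6}$ and $b_{1,T}=m^{-1/7}$. Take a rectangular taper, a rectangular spectral window and the Bartlett lag kernel. Then $M_{S,T}\sim m^{1/2}$ and $\widetilde M_{S,T}\sim m^{2/3}$. Substitution verifies CP's Assumption 3.3 and Condition 1 with $\theta=1$, $q=8$ and their parameter $\gamma$ large. White noise satisfies their other assumptions.

At $\omega=\pi/2$, each smoothed local periodogram averages a number of order $m^{5/6}$ of i.i.d. exponential variables. Its variance is therefore $O(m^{-5/6})$. Its mean does not depend on time and tends to $1/(2\pi)$. It follows that each centered term in the variance estimator $\widehat\sigma^2_{L,2}$ has second moment $O(m^{-5/6})$. That estimator uses $O(m^{1/7})$ lags, so the Cauchy–Schwarz inequality gives

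$$\mathbb E|\widehat\sigma^2_{L,2}|=O(m^{1/7-5/6}).$$

The corresponding numerator is $Z=\widetilde f_{L,2,T}-\widetilde f_{R,3,T}$, and its two terms use disjoint observations. The first is a quadratic form in at most $2m$ standard normal variables, whose matrix $Q$ has $\operatorname{tr}Q\to1/(2\pi)$. Hence

$$\mathbb EZ^2\ge2\operatorname{tr}Q^2\ge(\operatorname{tr}Q)^2/m.$$

Every polynomial $Z$ of degree two in Gaussian variables satisfies $\|Z\|_4\le3\|Z\|_2$ [Janson (1997), Theorem 5.10]. The Paley–Zygmund inequality then gives $\mathbb P(Z^2\ge\mathbb EZ^2/2)\ge1/324$. Applying Markov's inequality to the denominator, we find a constant $c>0$ such that, with probability at least $1/400$,

$$M_{S,T}\,\mathrm S_{\max,T}(\pi/2)^2\ge\frac{M_{S,T}Z^2}{|\widehat\sigma^2_{L,2}|}\ge c\,m^{1/2-1+5/6-1/7}=c\,m^{4/21}.\qquad\square$$
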